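\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Sharp and Improved Restricted Isometry Bounds for Optimal $k$-thresholding Algorithms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao proved that optimal $k$-thresholding (OT) and its pursuit version (OTP) recover $k$-sparse vectors when $\delta_{2k}<0.5349$, and that their convex relaxations ROT and ROTP do so when $\delta_{3k}\le 1/5$. Later work moved the second bound to about $0.21$. We determine the exact threshold for OT and OTP. Both converge linearly and stably when $\delta_{2k}<\delta^*\approx 0.7625$, where $\delta^*$ is an explicit algebraic number, and for every $k$ both can fail when $\delta_{2k}=\delta^*$. For ROT and ROTP we prove that $\delta_{3k}\le 3/5$ suffices. For the variants with $\omega$ compressions per iteration, we replace the known bound of order $1/\omega$ by one of order $\omega^{-1/3}$, and we show that this order is optimal for ROT$\omega$.
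\end{abstract}

\section{Introduction}

Suppose that a $k$-sparse vector $x\in\R^n$ is observed through $y=Ax+\nu$, where $A\in\R^{m\times n}$, $m<n$, and $\nu$ is noise. A standard model for recovering $x$ is
\begin{equation}\label{L0}
\min_z\{\|y-Az\|_2^2:\ \|z\|_0\le k\}.
\end{equation}
Guarantees for recovery methods are usually stated in terms of the restricted isometry constants $\delta_K$ of Cand\`es and Tao \cite{CT05}. For $\ell_1$-minimization, the condition $\delta_{2k}<1/\sqrt2$ is sufficient and sharp \cite{CZ14,DG09}. Among iterative methods, hard thresholding pursuit (HTP) succeeds when $\delta_{3k}<1/\sqrt3$ \cite{F11}, and iterative hard thresholding succeeds when $\delta_{3k}<(\sqrt5-1)/2$ \cite{ZL23}.

Zhao \cite{Z20} proposed to solve (\ref{L0}) by keeping those $k$ entries of a gradient step that fit $y$ best, whether or not they are the largest. This gives the algorithms OT and OTP. A convex relaxation of the selection problem gives the practical algorithms ROT and ROTP. The two main results of \cite{Z20}, Theorems 4.3 and 4.8 there, guarantee recovery by OT and OTP when $\delta_{2k}<0.5349$, and by ROT and ROTP when $\delta_{3k}\le1/5$. That paper asks whether the latter condition can be weakened.

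The closest subsequent work is that of Zhao and Luo \cite{ZL21}. They showed that $\delta_k\le0.2275$ suffices for OT and OTP when $k$ is even, with $\delta_{k+1}$ in place of $\delta_k$ when $k$ is odd. They also analyzed ROT$\omega$ and ROTP$\omega$, which solve $\omega$ relaxed problems per iteration, under a bound on $\delta_{3k}$ of roughly $1/(2\omega+3)$. Variants with partial gradients, momentum and memory are studied in \cite{MZK21,SZZ23,SZZH24}, and random measurements in \cite{XZ21}. The table compares the best earlier conditions known to us with those proved here. The algorithms are unchanged.

\begin{center}\small
\begin{tabular}{llll}
\hline
Algorithm & Earlier \cite{Z20,ZL21} & This paper & Limitation\\ \hline
OT, OTP & $\delta_{2k}<0.5349$ & $\delta_{2k}<\delta^*\approx0.7625$ & sharp for every $k$\\
OT, OTP ($k$ even) & $\delta_k\le0.2275$ & $\delta_k\le0.2541$ & \\
ROT, ROTP & $\delta_{3k}$ up to about $0.21$ & $\delta_{3k}\le3/5$ & ROTP can fail at $3/4$\\
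ROT2, ROTP2 & $\delta_{3k}$ up to about $1/7$ & $\delta_{3k}\le2/5$ & \\
ROT3, ROTP3 & $\delta_{3k}$ up to about $1/9$ & $\delta_{3k}\le7/20$ & \\
ROT$\omega$, ROTP$\omega$ & $\delta_{3k}$ of order $\omega^{-1}$ & $\delta_{3k}\le c_0\omega^{-1/3}$ & sharp order for ROT$\omega$\\ \hline
\end{tabular}
\end{center}

In particular, the threshold of OT and OTP is strictly larger than that of $\ell_1$-minimization, and the condition for ROTP is weaker than the above condition for HTP.

As in \cite{Z20}, we compare the selection made by the algorithm with the selection of the true support. For OT and OTP we add a second comparison, with the current support, which reduces the problem to least-squares points. For the relaxed methods we use the variational inequality of the convex subproblem and test it against sparse vectors. The dense part of the relaxed solution then enters the estimates with an extra factor of order $\delta_{3k}$.

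Section 2 collects basic facts and Section 3 recalls the algorithms. Section 4 proves the recovery guarantees, and Section 5 gives the counterexamples.

\section{Preliminary}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\e$ for the all-ones vector, and $\otimes$ for the entrywise product. For an index set $V$, its complement is $\overline V$, the space of vectors supported on $V$ is $\R^V$, and $v_V$ is the orthogonal projection of $v$ onto $\R^V$. The restriction of $A$ to $\R^V$ is $A_V$, with pseudoinverse $A_V^\dagger:\R^m\to\R^V$. The set ${\cal H}_k(z)$ consists of the vectors obtained by keeping $k$ entries of $z$ of largest magnitude. Put
$$\|v\|_{(k)}=\max_{|J|\le k}\|v_J\|,\qquad {\cal P}^-=\{w:\ 0\le w\le\e,\ \e^Tw\le k\}.$$
Then
\begin{equation}\label{topk}
\sum_i w_iv_i^2\le\|v\|_{(k)}^2\qquad\text{for all }w\in{\cal P}^-.
\end{equation}

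Throughout, $y=Ax+\nu$ with $x$ being $k$-sparse, $S$ is a fixed set with $\supp(x)\subseteq S$ and $|S|=k$, and $E=I-A^TA$. A signal that is not sparse is covered by taking $x$ to be its best $k$-term approximation and absorbing the rest into $\nu$.

\subsection{Consequences of the restricted isometry property}

\begin{Def}\emph{\cite{CT05}} The constant $\delta_K$ is the least $\delta\ge0$ such that $|v^TEv|\le\delta\|v\|^2$ for every $K$-sparse $v$.
\end{Def}

We use the following standard bounds \cite{F11} without further comment:
$$\|(Ev)_J\|\le\delta_K\|v\|\ \text{ if }|J\cup\supp(v)|\le K,\qquad \|(A^T\nu)_J\|\le\sqrt{1+\delta_K}\,\|\nu\|\ \text{ if }|J|\le K.$$
For $0\le\delta<1$ define
$$I_\delta=\Big[\frac1{1+\delta},\frac1{1-\delta}\Big],\qquad \phi(t)=\delta^2t^2-(t-1)^2 .$$
On $I_\delta$ we have $0\le\phi\le\delta^2/(1-\delta^2)$. Whenever a set $V$ with $|V|\le2k$ is under discussion and $\delta_{2k}\le\delta$, we write
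$$G=A_V^TA_V,\qquad H=G^{-1}.$$
These are operators on $\R^V$, and the spectrum of $H$ lies in $I_\delta$.

\begin{Lem}\label{L-spec} Let $|V|\le2k$ and $\delta_{2k}\le\delta<1$.
\begin{itemize}
\item[\emph{(i)}] $G\preceq2I-(1-\delta^2)H$.
\item[\emph{(ii)}] If also $\delta_{3k}\le\delta$, then $\|(EHc)_{\overline V}\|_{(k)}^2\le c^T\phi(H)c$ for all $c\in\R^V$.
\end{itemize}
\end{Lem}

\emph{Proof.} In (i), the difference of the two sides is $G\phi(H)\succeq0$. (This is the usual step in the proof of the Kantorovich inequality.) For (ii), let $J\subseteq\overline V$ with $|J|\le k$. Since $(EHc)_V=(H-I)c$, we have $\|(H-I)c\|^2+\|(EHc)_J\|^2\le\delta^2\|Hc\|^2$. \done

The next lemma is known. Part (i) is the estimate of Zhao and Luo \cite{ZL23}, and part (ii) is the argument of Foucart \cite{F11}. Let $\gamma=(1+\sqrt5)/2$.

\begin{Lem}\label{L-thr} Let $z\in\R^n$, $r=z-x$, $\hat z\in{\cal H}_k(z)$, and
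$$T=\supp(\hat z),\quad V=S\cup T,\quad M=S\setminus T,\quad N=T\setminus S.$$
\begin{itemize}
\item[\emph{(i)}] $\|z_M\|\le\|r_N\|$ and $\|\hat z-x\|^2\le(\|r_S\|+\|r_N\|)^2+\|r_N\|^2\le\gamma^2\|r_V\|^2$.
\item[\emph{(ii)}] Let $\delta_{2k}\le\delta<1$. Then $A_T^\dagger y-x=\bar h+A_T^\dagger\nu$, where $\bar h\in\R^V$ satisfies $\bar h_M=-x_M$ and $(A^TA\bar h)_T=0$. Moreover
$$\|\bar h\|\le\sqrt{2/(1-\delta^2)}\,\|r_V\|,\qquad\|A_T^\dagger\nu\|\le\|\nu\|/\sqrt{1-\delta}.$$
\end{itemize}
\end{Lem}

\emph{Proof.} From $\|z_S\|\le\|z_T\|$ we get $\|z_M\|\le\|z_N\|=\|r_N\|$. Also $\hat z-x=(r_S-z_M)+r_N$, and the largest eigenvalue of the form $(a+b)^2+b^2$ is $\gamma^2$. This proves (i).

For (ii), set $\bar h=A_T^\dagger Ax-x$. The normal equations give $\bar h_T=(E\bar h)_T$, so $\|\bar h\|^2\le\delta^2\|\bar h\|^2+\|x_M\|^2$. Finally, $\|x_M\|\le\|r_S\|+\|r_N\|\le\sqrt2\|r_V\|$, and the singular values of $A_T$ are at least $\sqrt{1-\delta}$. \done

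\section{The optimal $k$-thresholding algorithms and their relaxed forms}

The following algorithms are from \cite{Z20}, and from \cite{ZL21} for general $\omega$. Each starts from a $k$-sparse vector $x^0$ and computes, at iteration $p$,
$$u^p=x^p+A^T(y-Ax^p).$$
If $x^0$ is not $k$-sparse, our bounds apply from $x^1$ on. Ties may be broken arbitrarily.

\medskip
\textbf{OT and OTP Algorithms.}
\begin{itemize}
\item[S1.] Let $w$ minimize $\|y-A(u^p\otimes w)\|^2$ subject to $w\in\{0,1\}^n$ and $\e^Tw=k$.
\item[S2.] OT sets $x^{p+1}=u^p\otimes w$. OTP sets $x^{p+1}=A_T^\dagger y$ with $T=\supp(u^p\otimes w)$.
\end{itemize}

\textbf{ROT$\omega$ and ROTP$\omega$ Algorithms.}
\begin{itemize}
\item[S1.] Put $z^0=u^p$. For $j=1,\dots,\omega$, put $z^j=z^{j-1}\otimes w^j$, where $w^j$ solves
\begin{equation}\label{QP}
\min_w\{\|y-A(z^{j-1}\otimes w)\|^2:\ 0\le w\le\e,\ \e^Tw=k\}.
\end{equation}
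\item[S2.] Take $\hat z\in{\cal H}_k(z^\omega)$. ROT$\omega$ sets $x^{p+1}=\hat z$. ROTP$\omega$ sets $x^{p+1}=A_T^\dagger y$ with $T=\supp(\hat z)$.
\end{itemize}

ROT and ROTP are the case $\omega=1$. We write
$$d^p=u^p-x=E(x^p-x)+A^T\nu,\qquad \mu(d)=\big(\|d_S\|^2+\|d_{\overline S}\|_{(k)}^2\big)^{1/2}.$$
Since $\mu(d)=\max_{|J|\le k}\|d_{S\cup J}\|$ and $|S\cup J\cup\supp(x^p)|\le3k$, we have
\begin{equation}\label{mu}
\mu(d^p)\le\delta_{3k}\|x^p-x\|+\sqrt{1+\delta_{2k}}\,\|\nu\|.
\end{equation}
Within one iteration of a relaxed algorithm we put $d=d^p$, $r^j=z^j-x$ and $W^j=w^1\otimes\cdots\otimes w^j$. Thus $r^0=d$, and for $j\ge1$ we have $W^j\in{\cal P}^-$ and $r^j_{\overline S}=d_{\overline S}\otimes W^j$.

\section{Theoretical performance}

\subsection{Analysis of OT and OTP algorithms}

Let $\tau_*\approx0.68233$ be the real root of $\tau^3+\tau=1$, and define
$$\delta^*=\sqrt{3\tau_*-\tau_*^2-1}\approx0.7625,\qquad \chi(s)=1-2s+\frac{s^2}{(1-s)^2}.$$
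On $(0,1)$, the derivative $\chi'(s)=-2+2s/(1-s)^3$ is increasing and vanishes at $s=1-\tau_*=\tau_*^3$. On $(1,2)$ we have $s/(s-1)>2$, and so $\chi(s)>1$. Hence
\begin{equation}\label{chi}
\min_{s\in(0,2),\ s\ne1}\chi(s)=\chi(1-\tau_*)=2\tau_*-1+\tau_*^4=(\delta^*)^2.
\end{equation}

\begin{Thm}\label{T-OT} Suppose that $\delta:=\delta_{2k}<\delta^*$. Define $\kappa=\sqrt{(1+\delta)/(1-\delta)}$ and
$$\theta=\max_{t\in I_\delta}|t-1|\sqrt{\frac2t-1+\delta^2},\qquad
\rho=\max_{0\le\xi\le1}\min\Big\{\theta+\delta\kappa\xi,\ \sqrt{1-(1-\delta^2)\xi^2}\Big\}.$$
Then $\rho<1$, and the iterates of OT and of OTP satisfy
$$\|x^p-x\|\le\kappa\rho^p\|x^0-x\|+\frac{3+\delta}{(1-\rho)\sqrt{1-\delta}}\,\|\nu\|.$$
\end{Thm}

\emph{Proof.} For $t\ne1$, the inequality $(t-1)^2(2/t-1+\delta^2)<1$ is equivalent to $\delta^2<\chi(1/t)$. So $\theta<1$ by (\ref{chi}). The minimum in the definition of $\rho$ is therefore below $1$ for each $\xi$. It is continuous in $\xi$, so $\rho<1$.

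Let $h=x^p-x$. Choose $T\supseteq\supp(x^p)$ with $|T|=k$, and let $V=S\cup T$. Split $h=h'+h''$ with $h''=A_T^\dagger Ah\in\R^T$. Then $Ah'$ is orthogonal to the range of $A_T$. Hence, for some $\xi\in[0,1]$,
$$\|Ah''\|=\xi\|Ah\|,\qquad\|Ah'\|=\sqrt{1-\xi^2}\,\|Ah\|.$$
Let $\bar u=u^p-A^T\nu=x^p-A^TAh=x+Eh$. We estimate two selections from $\bar u$.

(I) \emph{The current support.} We have $\bar u_T-x=h'+(I-A_T^TA_T)h''$. On $\R^T$, the operator $I-A_T^TA_T$ has norm at most $\delta$ and commutes with $A_T^TA_T$. Therefore
\begin{equation}\label{selT}
\|A(\bar u_T-x)\|^2\le\|Ah'\|^2+\delta^2\|Ah''\|^2=\big(1-(1-\delta^2)\xi^2\big)\|Ah\|^2.
\end{equation}

(II) \emph{The true support.} We have $\bar u_S-x=(Eh')_S+(Eh'')_S$. The vector $g=Gh'\in\R^V$ vanishes on $T$, so $g\in\R^S$. Let $B$ be the principal submatrix of $H$ indexed by $S$. Its spectrum lies in $I_\delta$. Since $h'=Hg$,
$$(Eh')_S=(B-I)g,\qquad\|Ah'\|^2=g^TBg.$$
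Restricting Lemma \ref{L-spec}(i) to $\R^S$ gives $A_S^TA_S\preceq2I-(1-\delta^2)B$. Diagonalizing $B$, we obtain
$$\|A(Eh')_S\|^2\le g^T(B-I)^2\big(2I-(1-\delta^2)B\big)g\le\theta^2g^TBg\le\theta^2\|Ah\|^2.$$
Also $\|A(Eh'')_S\|\le\delta\sqrt{1+\delta}\,\|h''\|\le\delta\kappa\|Ah''\|$. Thus
\begin{equation}\label{selS}
\|A(\bar u_S-x)\|\le(\theta+\delta\kappa\xi)\|Ah\|.
\end{equation}

By (\ref{selT}) and (\ref{selS}), some $J\in\{S,T\}$ satisfies $\|A(\bar u_J-x)\|\le\rho\|Ah\|$. Both algorithms give $\|y-Ax^{p+1}\|\le\|y-Au^p_J\|$. Hence
$$\|A(x^{p+1}-x)\|\le\|A(\bar u_J-x)\|+\|A(A^T\nu)_J\|+2\|\nu\|\le\rho\|A(x^p-x)\|+(3+\delta)\|\nu\|.$$
Iterating, and applying the definition of $\delta_{2k}$ to $x^0-x$ and $x^p-x$, completes the proof. \done

Theorem \ref{T-sharp} shows that $\delta^*$ cannot be increased. Theorem \ref{T-OT} also improves the order-$k$ condition of \cite{ZL21}, by the four-block splitting used there.

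\begin{Cor} Let $k'$ be the even member of $\{k,k+1\}$. Theorem \ref{T-OT} applies whenever $\delta_{k'}<\delta^*/3$, and in particular when $\delta_{k'}\le0.2541$.
\end{Cor}

\emph{Proof.} Split a $2k$-sparse vector $v$ into four $(k'/2)$-sparse vectors $v^i$ with disjoint supports. Then
$$|v^TEv|\le\delta_{k'}\big(\|v^1+v^2\|^2+\|v^3+v^4\|^2\big)+2\delta_{k'}\sum_{i\le2<j}\|v^i\|\|v^j\|\le3\delta_{k'}\|v\|^2.$$
So $\delta_{2k}\le3\delta_{k'}$. \done

\subsection{Analysis of ROT and ROTP algorithms}

We need two lemmas. The first describes a single compression, and it is stated for general $j$ for use in the next subsection.

\begin{Lem}\label{L-key} Let $\delta_{3k}\le\delta<1$, $S\subseteq V$, $|V|\le2k$ and $j\ge1$. Put
$$r=r^j,\qquad f=r^{j-1}_S,\qquad\beta=\Big(\sum_{i\notin V}W^j_id_i^2\Big)^{1/2}.$$
Then
\begin{equation}\label{ball}
\|A(r-\tfrac12f)\|\le\tfrac12\|Af\|+\|\nu\|,
\end{equation}
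and every $c\in\R^V$ satisfies
\begin{align}
c^Tr&\le\tfrac12c^Tf+\sqrt{c^THc}\,\big(\tfrac12\|Af\|+\|\nu\|\big)+\beta\sqrt{c^T\phi(H)c}\label{key1}\\
&\le\sqrt{c^T(2G-G^2)^{-1}c}\;\|f\|+\beta\sqrt{c^T\phi(H)c}+\frac{\|c\|\|\nu\|}{\sqrt{1-\delta}}.\label{key2}
\end{align}
\end{Lem}

\emph{Proof.} The indicator of $S$ is feasible in the convex problem (\ref{QP}), and it produces the vector $z^{j-1}_S=x+f$. First-order optimality gives $(Ar-\nu)^T(Ar-Af)\le0$. Equivalently,
$$\|Ar-\tfrac12(Af+\nu)\|\le\tfrac12\|Af-\nu\|,$$
which implies (\ref{ball}).

Let $v=Hc$. The vector $A^TAv$ equals $c$ on $V$ and $-Ev$ outside $V$. Hence
$$c^T(r-\tfrac12f)=(Av)^TA(r-\tfrac12f)+\sum_{i\notin V}W_i^jd_i(Ev)_i.$$
We bound the first term using $\|Av\|^2=c^THc$ and (\ref{ball}). By the Cauchy--Schwarz inequality, (\ref{topk}) and Lemma \ref{L-spec}(ii), the sum is at most $\beta\|(Ev)_{\overline V}\|_{(k)}\le\beta\sqrt{c^T\phi(H)c}$. This proves (\ref{key1}).

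Finally, let $G'=2I-G\succ0$. Two applications of the Cauchy--Schwarz inequality give
$$c^Tf+\sqrt{c^THc}\,\|Af\|\le\sqrt{c^TG'^{-1}c}\sqrt{f^TG'f}+\sqrt{c^THc}\sqrt{f^TGf}\le\sqrt{2c^T(G'^{-1}+H)c}\;\|f\|.$$
Since $G'^{-1}+H=2(2G-G^2)^{-1}$, we obtain (\ref{key2}). \done

\begin{Lem}\label{L-cert} The following matrix is positive definite for all $t\in[5/8,5/2]$:
$${\cal N}(t)=\begin{pmatrix}
\dfrac{-27t^2+123t-38}{50}&\dfrac{27-75t}{100}&-\dfrac7{10}\\[8pt]
\dfrac{27-75t}{100}&\dfrac{13}6-\dfrac5{4t}&\dfrac14\\[8pt]
-\dfrac7{10}&\dfrac14&\dfrac{32t^2-115t+125}{75}
\end{pmatrix}.$$
\end{Lem}

\emph{Proof.} Let $B(t)$ be the leading $2\times2$ block and $P(t)$ the last diagonal entry. Put $\ell=(-7/10,1/4)^T$ and $\psi(t)=\ell^TB(t)^{-1}\ell$. Substitution gives the following rational values, rounded to four decimals.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$t$&$5/8$&$3/4$&$1$&$3/2$&$7/4$&$2$&$9/4$&$5/2$\\ \hline
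$\det B$&0.0549&0.3051&0.8329&1.5556&1.6600&1.5704&1.2794&0.7823\\
$P$&0.8750&0.7567&0.5600&0.3267&0.2900&0.3067&0.3767&0.5000\\
$\psi$&0.8651&0.6276&0.4246&0.2965&0.2801&0.2865&0.3290&0.4868
\end{tabular}
\end{center}
At both endpoints, $B$ has positive determinant and a positive second diagonal entry. For each fixed $v$, the function $v^TB(t)v$ is concave in $t$. Therefore $B(t)\succ0$ on the whole interval, and $\psi(t)=\max_v(2\ell^Tv-v^TB(t)v)$ is convex.

It follows that $P-\psi-\frac{32}{75}t^2$ is concave. On an interval of length $L$, the function $P-\psi$ is thus at least its smaller endpoint value minus $\frac8{75}L^2$. On $[1,3/2]$, the endpoint values exceed $0.029$ and $\frac8{75}L^2<0.027$. On every other interval of the table, they exceed $0.009$ and $\frac8{75}L^2\le1/150$. So the Schur complement $P-\psi$ is positive throughout. \done

We can now prove the main result for the relaxed algorithms.

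\begin{Thm}\label{T-ROT} There is an absolute constant $\varrho<1$ such that, whenever $\delta_{3k}\le3/5$, the iterates of ROT and of ROTP satisfy
\begin{equation}\label{main}
\|x^p-x\|\le3\varrho^p\|x^0-x\|+\frac{25}{1-\varrho}\|\nu\|.
\end{equation}
For ROT one has the more precise bound
\begin{equation}\label{rot}
\|x^{p+1}-x\|\le\sqrt{8/3}\;\delta_{3k}\|x^p-x\|+4\|\nu\|.
\end{equation}
In particular, both algorithms converge linearly to $x$ when $\nu=0$.
\end{Thm}

\emph{Proof.} We apply the preceding lemmas with $\delta=3/5$, so that $I_\delta=[5/8,5/2]$. Put $z=z^1$ and $r=r^1$, and let $T,V,M,N$ be as in Lemma \ref{L-thr}. Let $\eta=\|r_N\|$. In Lemma \ref{L-key} we have $f=d_S$. Since $(w^1_i)^2\le w^1_i$, (\ref{topk}) gives
\begin{equation}\label{budget}
\eta^2+\beta^2\le\sum_{i\notin S}w^1_id_i^2\le\|d_{\overline S}\|_{(k)}^2.
\end{equation}

(I) \emph{ROT.} We claim that $(2G-G^2)^{-1}+\phi(H)\preceq\frac95I$. At an eigenvalue $1-s$ of $G$, where $|s|\le3/5$, the difference of the two sides is
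$$\frac95-\frac1{1-s^2}-\frac{9/25-s^2}{(1-s)^2}=\frac{70s^3-20s^2-29s+11}{25(1+s)(1-s)^2}.$$
The cubic equals $6.08$ at $s=-3/5$, and it exceeds $0.2$ at its only local minimum $s=(20+\sqrt{6490})/210$. This proves the claim.

Taking $c=r_V$ in (\ref{key2}) and using the Cauchy--Schwarz inequality, we get
$$\|r_V\|\le\sqrt{9/5}\,\sqrt{\|d_S\|^2+\beta^2}+\sqrt{5/2}\,\|\nu\|.$$
By (\ref{budget}) and the triangle inequality in $\R^2$,
$$\big(\tfrac59\|r_V\|^2+\eta^2\big)^{1/2}\le\mu(d)+\sqrt{25/18}\,\|\nu\|.$$
For all real $a$ we have $(a+\eta)^2+\eta^2\le\frac83\big(\frac59(a^2+\eta^2)+\eta^2\big)$, because the difference is $(13a^2-54a\eta+58\eta^2)/27$ and $13\cdot58>27^2$. Take $a=\|r_S\|$. Then Lemma \ref{L-thr}(i) and (\ref{mu}) yield
$$\|x^{p+1}-x\|\le\sqrt{8/3}\,\Big(\delta_{3k}\|x^p-x\|+\big(\sqrt{8/5}+\sqrt{25/18}\big)\|\nu\|\Big).$$
This implies (\ref{rot}), and hence (\ref{main}) for any $\varrho\in[0.98,1)$.

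(II) \emph{ROTP.} We show that $d^p$ contracts in the norm
$$\|d\|_\diamond=\Big(\tfrac56\|d_S\|^2+\tfrac54\|Ad_S\|^2+\tfrac32\|d_{\overline S}\|_{(k)}^2\Big)^{1/2}\le\sqrt{17/6}\;\mu(d).$$
Let $\bar h$ be as in Lemma \ref{L-thr}(ii), and put $g=G\bar h$ and $Y=\|A\bar h\|^2=g^THg$.

\emph{Step 1: a bound for $Y$.} The vector $g$ is supported on $M$, and $\bar h_M=r_M-z_M$. By Lemma \ref{L-thr}(i),
$$Y=g^T(r-z_M)\le g^Tr+\|g\|\eta.$$
Let $\zeta=\frac25\|g\|r_N/\eta$, with $\zeta=0$ if $\eta=0$, and put $c=g+\zeta$. Then $Y\le c^Tr+\frac35\|g\|\eta$ and $c^Td_S=g^Td_S$. So (\ref{key1}) gives
$$Y\le\tfrac12\|g\|\|d_S\|+\sqrt{c^THc}\,\big(\tfrac12\|Ad_S\|+\|\nu\|\big)+\beta\sqrt{c^T\phi(H)c}+\tfrac35\|g\|\eta.$$
Apply the Cauchy--Schwarz inequality with weights $\frac56,\frac54,\frac32,\frac32$ on the squares of $\|d_S\|,\|Ad_S\|,\beta,\eta$, and use (\ref{budget}). The result is
\begin{equation}\label{YQ}
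Y\le\sqrt Q\,\big(\|d\|_\diamond+\sqrt5\|\nu\|\big),\qquad Q:=\tfrac{27}{50}\|g\|^2+c^T\big(\tfrac15H+\tfrac23\phi(H)\big)c.
\end{equation}

\emph{Step 2: the next gradient step.} Put $\sigma=(E\bar h)_S$ and $\pi=(E\bar h)_N$, so that $\sigma+\pi=(H-I)g$. By Lemma \ref{L-spec}(ii),
$$\|E\bar h\|_\diamond^2\le\Phi:=\tfrac56\|\sigma\|^2+\tfrac54\sigma^TG\sigma+\tfrac32\|\pi\|^2+\tfrac32g^T\phi(H)g.$$
The vectors $g,\sigma$ lie in $\R^S$, the vectors $\zeta,\pi$ lie in $\R^N$, and $\|\zeta\|\le\frac25\|g\|$. Therefore
$$\Delta:=\tfrac4{25}\|g\|^2-\|\zeta\|^2+\tfrac92\sigma^T\pi-\tfrac{23}{50}g^T\pi-\tfrac35g^T\zeta-\tfrac12\sigma^T\zeta\ \ge\ 0.$$
Take an orthonormal eigenbasis of $H$, with eigenvalues $t_i$. Let $v_i\in\R^3$ consist of the $i$th coordinates of $g,\sigma,c$ in this basis. Substitute $\zeta=c-g$ and $\pi=(H-I)g-\sigma$, and use $(t-1)^2+\phi(t)=\frac9{25}t^2$. Collecting terms gives the identity
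$$2Y-\Phi-Q-\Delta=\sum_iv_i^T{\cal N}(t_i)v_i.$$
By Lemma \ref{L-cert} and compactness, ${\cal N}(t)\succeq\lambda_0I$ on $[5/8,5/2]$ for an absolute constant $\lambda_0>0$. The sum is thus at least $\lambda_0\|g\|^2\ge\frac25\lambda_0Y$. With $\varrho=\max\{0.98,\,1-\lambda_0/5\}$, we obtain
\begin{equation}\label{PhiQ}
2\sqrt{\Phi Q}\le\Phi+Q\le2\varrho Y.
\end{equation}
If $g\ne0$, then $0<Q\le2Y$. Combining (\ref{YQ}) and (\ref{PhiQ}) gives
\begin{equation}\label{two}
\|E\bar h\|_\diamond\le\varrho\big(\|d\|_\diamond+\sqrt5\|\nu\|\big),\qquad
\|\bar h\|\le\sqrt{5Y/2}\le\sqrt5\big(\|d\|_\diamond+\sqrt5\|\nu\|\big).
\end{equation}
If $g=0$, then $\bar h=0$ and (\ref{two}) is trivial.

\emph{Step 3: the recursion.} Since $x^{p+1}-x=\bar h+A_T^\dagger\nu$, we have
$$d^{p+1}-E\bar h=A_T^\dagger\nu+A^T(\nu-AA_T^\dagger\nu).$$
As $AA_T^\dagger$ is an orthogonal projection, the $\diamond$-norm of the right-hand side is at most $\sqrt{17/6}\,(\sqrt{5/2}+\sqrt{8/5})\|\nu\|\le5\|\nu\|$. By (\ref{two}),
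$$\|d^{p+1}\|_\diamond\le\varrho\|d^p\|_\diamond+8\|\nu\|,\qquad\|x^{p+1}-x\|\le\sqrt5\|d^p\|_\diamond+7\|\nu\|.$$
By (\ref{mu}), $\|d^0\|_\diamond\le1.1\|x^0-x\|+3\|\nu\|$. Hence $\|d^p\|_\diamond\le1.1\varrho^p\|x^0-x\|+8\|\nu\|/(1-\varrho)$, and (\ref{main}) follows. \done

\subsection{Analysis of ROT$\omega$ and ROTP$\omega$ algorithms}

Let $\|\cdot\|_*$ be the dual norm of $\|\cdot\|_{(k)}$, known as the $k$-support norm \cite{AFS12}. It is nondecreasing in the magnitudes of the entries. By duality, the Cauchy--Schwarz inequality and (\ref{topk}),
\begin{equation}\label{star}
\begin{gathered}
\|Aq\|\le\sqrt{1+\delta_k}\,\|q\|_*,\qquad\|q\|_*\le\sqrt2\|q\|\ \text{ if $q$ is $2k$-sparse},\\
\|v\otimes w\|_*\le\|v\|_{(k)}\ \text{ if }w\in{\cal P}^-.
\end{gathered}
\end{equation}

\begin{Thm}\label{T-omega} There is an absolute constant $c_0>0$ with the following property. Suppose that one of these conditions holds:
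\begin{itemize}
\item[\emph{(i)}] $\omega=2$ and $\delta_{3k}\le2/5$, or $\omega=3$ and $\delta_{3k}\le7/20$;
\item[\emph{(ii)}] $\omega\ge1$ and $\delta_{3k}\le c_0\omega^{-1/3}$.
\end{itemize}
Then ROT$\omega$ and ROTP$\omega$ satisfy $\|x^{p+1}-x\|\le0.98\|x^p-x\|+C_\omega\|\nu\|$, where $C_\omega$ depends only on $\omega$.
\end{Thm}

\emph{Proof.} Let $\delta$ be the stated upper bound on $\delta_{3k}$. We take $c_0\le1/4$, so $\delta\le2/5$ in all cases. Put $a=\|d_S\|$, $b=\|d_{\overline S}\|_{(k)}$ and $s=(1-\delta^2)^{-1/2}$. Since $\sqrt2s\le\gamma$, Lemma \ref{L-thr} gives, for both algorithms,
\begin{equation}\label{last}
\|x^{p+1}-x\|\le\gamma\|r^\omega_{S\cup T}\|+2\|\nu\|.
\end{equation}

(I) By (\ref{key2}) with $c=r^j_V$, and because $\beta\le b$,
$$\|r^j_V\|\le s\big(\|r^{j-1}_S\|+\delta b\big)+2\|\nu\|.$$
Use this with $V=S$ for $j<\omega$ and with $V=S\cup T$ for $j=\omega$. Up to a multiple of $\|\nu\|$, we find that $\|r^\omega_{S\cup T}\|$ is at most $s^\omega a+\delta(s+\cdots+s^\omega)b$. By (\ref{mu}) and (\ref{last}), the contraction factor is at most
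$$\gamma\delta\sqrt{s^{2\omega}+\delta^2(s+\cdots+s^\omega)^2}.$$
This is below $0.972$ for $(\omega,\delta)=(2,2/5)$ and below $0.968$ for $(3,7/20)$, which settles case (i).

(II) Now let $\delta=c_0\omega^{-1/3}\le1/4$. The letter $C$ denotes absolute constants that do not depend on $c_0$. Put
$$\varepsilon=a+b+\omega\|\nu\|,\qquad\alpha_j=\|Ar^j_S\|,\qquad q^j=r^j_{\overline S}.$$
The sequence $\|q^j\|_*$ is nonincreasing, and (\ref{ball}) gives $\|Ar^j\|\le\alpha_{j-1}+\|\nu\|$.

We first show that $q^j$ is nearly $2k$-sparse. By the arithmetic--geometric mean inequality, $\sum_i(W^j_i)^{1/j}\le k$. So the set $J=\{i:W_i^j>2^{-j}\}$ has at most $2k$ elements. For $i\notin J$ we have $2^{j-1}W_i^j\le(W_i^j)^{1/j}$, and hence $2^{j-1}W^j_{\overline J}\in{\cal P}^-$. Writing $\hat q^j=q^j_J$, we get from (\ref{star}) that
\begin{equation}\label{tail}
\|q^j-\hat q^j\|_*\le2^{1-j}b.
\end{equation}

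It follows that $\|A(r_S^j+\hat q^j)\|\le\alpha_{j-1}+\varepsilon_j$, where $\varepsilon_j=\|\nu\|+2^{2-j}b$ and $\sum_{j=1}^\omega\varepsilon_j\le4\varepsilon$. On the other hand, $\|r_S^j\|^2\le\frac43\alpha_j^2$, so
$$\|A(r_S^j+\hat q^j)\|^2\ge\alpha_j^2-2\delta\|r_S^j\|\|\hat q^j\|+\tfrac34\|\hat q^j\|^2\ge(1-3\delta^2)\alpha_j^2+\tfrac14\|\hat q^j\|^2.$$
Therefore
\begin{equation}\label{energy}
(1-3\delta^2)\alpha_j^2+\tfrac14\|\hat q^j\|^2\le(\alpha_{j-1}+\varepsilon_j)^2.
\end{equation}
Let $l=\min\{\omega,\lceil\delta^{-2}\rceil\}$. For $j\le l$, (\ref{energy}) gives $\alpha_j\le(1-3\delta^2)^{-l/2}(\alpha_0+4\varepsilon)\le C\varepsilon$. Summing (\ref{energy}) then yields
$$\tfrac14\sum_{j=1}^l\|\hat q^j\|^2\le\alpha_0^2+\sum_{j=1}^l\big(3\delta^2\alpha_j^2+2\alpha_{j-1}\varepsilon_j+\varepsilon_j^2\big)\le C\varepsilon^2.$$
By (\ref{star}), (\ref{tail}) and monotonicity, $l\|q^l\|_*^2\le\sum_{j=1}^l\|q^j\|_*^2\le C\varepsilon^2$.

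If $l<j\le\omega$, then $l\ge\delta^{-2}$, and so $\|q^j\|_*\le C\delta\varepsilon$. For such $j$,
$$\alpha_j^2=(Ar_S^j)^TAr^j+(Er_S^j)^Tq^j\le\alpha_j(\alpha_{j-1}+\|\nu\|)+\delta\|r_S^j\|\|q^j\|_*,$$
whence $\alpha_j\le\alpha_{j-1}+\|\nu\|+C\delta^2\varepsilon$. In all cases, therefore, $\alpha_\omega\le C(1+\omega\delta^2)\varepsilon$. Since $\|r^\omega_{S\cup T}\|\le2\alpha_\omega+b$, (\ref{mu}) and (\ref{last}) give
$$\|x^{p+1}-x\|\le C(\delta+\omega\delta^3)\|x^p-x\|+C_\omega\|\nu\|.$$
It remains to choose $c_0$ so that $C(c_0+c_0^3)\le0.98$. \done

\section{Worst-case performance}

In this section $\nu=0$. Each example is specified by a symmetric matrix $G_0$ of order $k+1$ with $\|G_0-I\|\le\delta<1$. To obtain an underdetermined system, take
$$A=\operatorname{diag}(G_0^{1/2},D),\qquad D\in\R^{(L-1)\times L},\quad D^TD=I-\e\e^T/L,\quad L\ge3k/\delta.$$
Then $m<n$ and $\delta_{3k}\le\delta$. Our signals and starting points vanish on the last $L$ coordinates, and so do all $u^p$ and $x^p$. These coordinates can absorb any unused weight. We may therefore ignore them, provided that we replace $\e^Tw=k$ by $\e^Tw\le k$.

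\begin{Thm}\label{T-sharp} The constant $\delta^*$ in Theorem \ref{T-OT} is best possible, in both of the following senses.
\begin{itemize}
\item[\emph{(i)}] For every $k\ge1$ there are a matrix with $\delta_{2k}=\delta^*$ and $k$-sparse vectors $\hat x\ne x$ such that $x^p\equiv\hat x$ is a run of both OT and OTP.
\item[\emph{(ii)}] For every $k\ge2$ and $\delta'\in(\delta^*,1)$ there are a matrix with $\delta_{2k}\le\delta'$ and a $k$-sparse $x$ such that no run of OT or OTP from $x^0=0$ converges to $x$.
\end{itemize}
\end{Thm}

\emph{Proof.} For $1-\delta<s<1$ define
\begin{equation}\label{Gamma}
\Gamma=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad b=\frac{1-\delta^2}s,\quad a=2-b,\quad c=\sqrt{\delta^2-(1-b)^2}.
\end{equation}
The eigenvalues of $\Gamma$ are $1\pm\delta$, and $a-c^2/b=s$. Take $s=1-\tau_*$, $\delta\in[\delta^*,1)$, $R\ge1$, and
$$G_0=\operatorname{diag}(\Gamma,I_{k-1}),\qquad x=(1,0,R,\dots,R)^T,\qquad\hat x=(0,c/b,R,\dots,R)^T.$$
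The vector $\hat x$ is the least-squares point on $T=\{2,\dots,k+1\}$. The gradient step from it is $\hat u=(s,c/b,R,\dots,R)^T$.

Selecting $T$ gives the squared residual $s$. A selection that omits an entry $R$ gives at least $R^2>s$, and one that omits both of the first two coordinates gives at least $a>s$. The only other selection is $\supp(x)$, which gives $a(1-s)^2$. By (\ref{chi}),
$$a(1-s)^2-s=\frac{(1-s)^2}s\big(\delta^2-(\delta^*)^2\big)\ge0.$$
So $T$ is optimal, which proves (i). It is the unique optimal selection if $\delta>\delta^*$.

For (ii), fix $\delta\in(\delta^*,\delta')$. Change the entries $(1,3)$ and $(3,1)$ of $G_0$ to $(s-a)/R$, and the entries $(2,3)$ and $(3,2)$ to $(c/b-c)/R$. For large $R$ we have $\|G_0-I\|\le\delta'$. Selections that omit an entry of size about $R$ have residuals tending to infinity. For the other selections the error vectors $\hat u\otimes w-x$ do not depend on $R$, so the strict comparisons above persist. Hence, for large $R$, the set $T$ is the unique optimal selection for every $u$ in a ball about $\hat u$ whose radius is independent of $R$.

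Now $u^0=G_0x=\hat u+O(1/R)$, and the least-squares point on $T$ is $\hat x_R=\hat x+O(1/R)$. So $T$ is selected first, and $x^1=\hat x_R+O(1/R)$. As long as $T$ is selected, OTP stays at $\hat x_R$, while OT satisfies
$$x^{p+1}-\hat x_R=(I-A_T^TA_T)(x^p-\hat x_R),$$
so its distance to $\hat x_R$ does not increase. By induction, $u^p=x+E(x^p-x)=\hat u+O(1/R)$ uniformly in $p$, and $T$ is always selected. The first coordinate of $x^p$ is thus always $0$, whereas $x_1=1$. \done

\begin{rem}\label{R-ROTP}\rm The constant $3/5$ for ROTP cannot be replaced by $3/4$. Take $k=1$, $\delta=3/4$ and $s=1/3$ in (\ref{Gamma}), so that $(a,b,c)=(11,21,\sqrt{119})/16$. Let $x$, $\hat x$ and $\hat u$ be as above. At $w=(4/7,3/7)^T$, the gradient of the strictly convex objective in (\ref{QP}) is $-\frac{17}{63}(1,1)^T$, so $w$ is the minimizer. The second entry of $\hat u\otimes w=(4/21,\sqrt{119}/49)^T$ is the larger one. Hence ROTP never leaves $\hat x$.
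\end{rem}

Finally, we show that the exponent $1/3$ in Theorem \ref{T-omega} is optimal for ROT$\omega$.

\begin{Thm} For every sufficiently large $\omega$ there are an integer $k$, a matrix with $\delta_{3k}\le4\omega^{-1/3}$, and a $k$-sparse unit vector $x$ such that ROT$\omega$, started at $x^0=0$, satisfies $\|x^p-x\|\ge1/2$ for all $p$.
\end{Thm}

\emph{Proof.} Let $k=\omega$, $\epsilon=2k^{-1/3}$, $x=k^{-1/2}(1,\dots,1,0)^T$ and $v=(0,\dots,0,1)^T$. Put
$$G_0=I-\epsilon xx^T+\epsilon(xv^T+vx^T),$$
so that $\|G_0-I\|\le2\epsilon$. We assume that $k$ is large, and in particular that $\epsilon<1/2$.

Consider one compression of $z=(1-\alpha)x+qv$, where
\begin{equation}\label{inv}
\epsilon/2\le\alpha<1,\qquad\epsilon^2/4\le q\le\alpha.
\end{equation}
By strict convexity and symmetry, the minimizer has the form $w=(\lambda,\dots,\lambda,\tau)^T$. The output is $(1-\alpha')x+q'v$, with $\alpha'=1-\lambda(1-\alpha)\ge\alpha$ and $q'=\tau q\le q$. The objective is
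$$F=(1-\epsilon)\alpha'^2-2\epsilon\alpha'q'+q'^2 .$$
It increases with $\alpha'$ because $q'\le\alpha'$. So $\lambda$ takes its largest feasible value, $1-\tau/k$. With this substitution,
$$\frac12\frac{dF}{d\tau}=\frac{\big((1-\epsilon)\alpha'-\epsilon q'\big)(1-\alpha)}k+q(q'-\epsilon\alpha'),$$
and the first term lies in $(0,\alpha'/k]$.

If the optimal $\tau$ is $1$, then $q'=q$. Otherwise the derivative is nonnegative at the optimum, and $k\epsilon^3=8$ gives
$$q'\ge\alpha'\Big(\epsilon-\frac1{kq}\Big)\ge\frac{\epsilon^2}4.$$
In both cases (\ref{inv}) is preserved. In particular $\tau>0$, so the derivative is nonpositive at the optimum, and hence $q'\le\epsilon\alpha'$.

Suppose now that $x^p=(1-\xi)x$ with $\xi\in[1/2,1]$, which holds for $p=0$. Then $u^p$ has $\alpha_0=q_0=\epsilon\xi$, and these values satisfy (\ref{inv}). Let $\alpha_j,q_j,\tau_j$ refer to the $j$th compression. Since $\prod_j\tau_j=q_\omega/q_0\ge\epsilon/4$, we have
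$$\sum_{j=1}^\omega(1-\tau_j)\le\ln(4/\epsilon)\le k/4 .$$
Consequently
$$\tfrac14\le(1-\epsilon)(1-1/k)^k\le1-\alpha_\omega=(1-\alpha_0)\prod_{j=1}^\omega(1-\tau_j/k)\le\exp(-3/4)<\tfrac12.$$
Also $q_\omega\le q_1\le\epsilon(\epsilon+1/k)<1/(4\sqrt k)$ for large $k$. Hard thresholding therefore keeps the first $k$ coordinates. Thus $x^{p+1}=(1-\alpha_\omega)x$ with $\alpha_\omega\in[1/2,1]$, and the result follows by induction. \done

\section{Conclusions and future work}

The exact $\delta_{2k}$-threshold of OT and OTP is $\delta^*\approx0.7625$. The condition $\delta_{3k}\le1/5$ for ROT and ROTP can be relaxed to $\delta_{3k}\le3/5$, which answers the question raised in \cite{Z20}. For ROT$\omega$, the threshold that is uniform in $k$ has exact order $\omega^{-1/3}$.

Three questions remain. First, we do not claim that $3/5$ is sharp. By Remark \ref{R-ROTP}, the best constant for ROTP that is valid for all $k$ lies between $3/5$ and $3/4$. Second, our contraction factors are close to $1$ near the stated bounds, and we have not optimized them. Third, the last example concerns ROT$\omega$ only, since a pursuit step would repair it. The optimal dependence on $\omega$ for ROTP$\omega$ is still open.

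\begin{thebibliography}{99}

\bibitem{AFS12} A. Argyriou, R. Foygel and N. Srebro, Sparse prediction with the $k$-support norm, \emph{Advances in Neural Information Processing Systems}, 25 (2012).

\bibitem{CZ14} T.T. Cai and A. Zhang, Sparse representation of a polytope and recovery of sparse signals and low-rank matrices, \emph{IEEE Trans. Inform. Theory}, 60 (2014), pp. 122--132.

\bibitem{CT05} E.J. Cand\`es and T. Tao, Decoding by linear programming, \emph{IEEE Trans. Inform. Theory}, 51 (2005), pp. 4203--4215.

\bibitem{DG09} M.E. Davies and R. Gribonval, Restricted isometry constants where $\ell_p$ sparse recovery can fail for $0<p\le1$, \emph{IEEE Trans. Inform. Theory}, 55 (2009), pp. 2203--2214.

\bibitem{F11} S. Foucart, Hard thresholding pursuit: An algorithm for compressive sensing, \emph{SIAM J. Numer. Anal.}, 49 (2011), pp. 2543--2563.

\bibitem{MZK21} N. Meng, Y.-B. Zhao and M. Ko\v{c}vara, Partial gradient optimal thresholding algorithms for a class of sparse optimization problems, arXiv:2107.04319, 2021.

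\bibitem{SZZH24} Z.-F. Sun, Y.-B. Zhao, J.-C. Zhou and Z.-H. Huang, Dynamic thresholding algorithm with memory for linear inverse problems, arXiv:2411.08284, 2024.

\bibitem{SZZ23} Z.-F. Sun, J.-C. Zhou and Y.-B. Zhao, Heavy-ball-based optimal thresholding algorithms for sparse linear inverse problems, arXiv:2305.03247, 2023.

\bibitem{XZ21} J. Xu and X. Zhang, Data-time tradeoffs for optimal $k$-thresholding algorithms in compressed sensing, arXiv:2110.06460, 2021.

\bibitem{Z20} Y.-B. Zhao, Optimal $k$-thresholding algorithms for sparse optimization problems, \emph{SIAM J. Optim.}, 30 (2020), pp. 31--55. arXiv:1909.00717.

\bibitem{ZL21} Y.-B. Zhao and Z.-Q. Luo, Analysis of optimal thresholding algorithms for compressed sensing, \emph{Signal Process.}, 187 (2021), 108148. arXiv:1912.10258.

\bibitem{ZL23} Y.-B. Zhao and Z.-Q. Luo, Improved RIP-based bounds for guaranteed performance of two compressed sensing algorithms, \emph{Sci. China Math.}, 66 (2023), pp. 1123--1140.

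\end{thebibliography}
\end{document}
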